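# Concatenated Compass Codes with Provable Thresholds

Claude

*Autonomous unpublished manuscript*

## Abstract

Compass codes can be adapted to dephasing noise through gauge fixing and Clifford deformation. In simulations, deformed elongated compass codes gain over the XZZX surface code under code capacity noise and lose that gain once measurements are faulty. We construct compass codes that improve on them in both noise models, and we prove the thresholds. Under weighted phenomenological noise, we measure checks of weight at most four that change from round to round, with at most $D$ checks on each qubit per round. At large finite bias the threshold approaches at least $\frac12(1-1/\sqrt{D+1})$. This is 21.1% for $D=2$ and 27.6% for $D=4$, the value of $D$ used by the XZZX code. In contrast, no decoder takes the XZZX code, or any Hadamard-deformed compass code with its usual checks, beyond 14.8% at bias 100 or more. Under code capacity noise, our codes tolerate 29.6%, 35.0%, 38.5% and 41.4% at biases 10, 25, 50 and 100. These rates exceed the hashing bound and, for every decoder, the threshold of every ZXXZ$\square$-deformed compass code with elongation at least three.

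## 1 Introduction

A quantum error-correcting code is useful only when the physical error rate lies below its threshold. In many architectures dephasing is far more likely than any other error, and a code that exploits this bias can have a much higher threshold.

Two ways of exploiting bias are gauge fixing, which gives the elongated compass codes [2], and Clifford deformation, which gives the XZZX surface code and its relatives [3, 4]. Campos and Brown [1] combined the two. Their ZXXZ$\square$-deformed codes have higher estimated code capacity thresholds than the XZZX code at moderate bias, although they caution that some estimates may not survive at large distance. Such finite-size effects are known to be strong under biased noise [5].

With faulty measurements, the XZZX code remained the best code in Ref. [1]. Its threshold in this model saturates near 10% at large bias [3]. A later circuit-level study also found that the advantage of the deformed elongated codes disappears [6].

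In this work, we concatenate the surface code with repetition codes in a way that keeps it a compass code. Our main result is that these codes have a strictly higher phenomenological threshold than the XZZX code at large bias, with no increase in check weight or in checks per qubit. The gain comes from changing the measured stabilizers every round, so that the space-time graph of the dominant errors is locally a tree and not a square lattice. We also prove code capacity thresholds above those of the ZXXZ$\square$-deformed codes. No simulations are used.

Several ingredients come from earlier work. Repetition codes followed by random codes are known to beat the hashing bound [7–9], and repetition codes have been placed under topological and other outer codes for biased noise [10, 11]. Time-dependent check schedules appear in Refs. [12, 13]. The constant in our main theorem is the Kesten–Stigum threshold for trees [14], and our decoder uses path sums like those in community detection and group synchronization [15]. Our upper bounds apply the information percolation method [16].

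Section 2 defines the noise, the codes and the measurement schedule. Section 3 describes the decoder, and Section 4 gives the tools for the upper bounds. The thresholds are stated and proved in Section 5, and we conclude in Section 6. The appendices contain a table of thresholds and the proofs of two lemmas.

## 2 Codes and Noise Model

### 2.1 Noise Model

We use the noise models of Ref. [1]. Each qubit independently suffers $X$, $Y$ or $Z$ with probabilities

$$p_x=p_y=\frac{p}{2(1+\eta)},\qquad p_z=\frac{\eta p}{1+\eta},$$

where $\eta\ge 1/2$ is the bias and $p<1/2$. An error has a $Z$ component with probability $q=p_y+p_z$ and an $X$ component with probability $q_x=p_x+p_y$. We write

$$\lambda=1-2q,\qquad B=2\sqrt{q(1-q)},\qquad \beta=\ln\frac{1-q}{q}.$$

For a random bit $e$ with side information $o$, let $\delta=\mathbb E[(-1)^e\mid o]$ and define

$$\Theta(e|o)=\mathbb E\,\delta^2,\qquad \mathcal B(e|o)=\mathbb E\sqrt{1-\delta^2}\le\sqrt{1-\Theta(e|o)}.$$

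The values of $\Theta$ for the $Z$ component given the $X$ component, and for the reverse, are

$$\theta_z=\frac{\lambda^2}{1-q_x},\qquad \theta_x=(1-q)r_0^2+q\,r_1^2, \tag{1}$$

where $r_0=1-2p_x/(1-q)$ and $r_1=1-2p_y/q$. Note that $0\le r_1\le r_0$.

Under code capacity noise the channel acts once and measurements are perfect. Under weighted phenomenological noise, each round applies the channel and then measures a set of commuting checks. An outcome is flipped with probability $q$ for weight two and $wq/4$ for weight $w\ge4$, which we cap at $1/2$. A perfect round of stabilizer measurements ends the experiment.

### 2.2 Elongated Compass Codes and Clifford Deformations

The gauge operators of a compass code are $XX$ on horizontal edges and $ZZ$ on vertical edges of a grid of qubits [2]. We consider fully gauge-fixed codes, whose usual generators are products of consecutive gauge operators. Each qubit is an edge in a planar matching graph whose vertices are the $X$ generators, and likewise for the $Z$ generators. Closed cycles are stabilizers, and paths between opposite boundaries are logical operators.

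The code with elongation $\ell$ has a weight-4 $X$ stabilizer on each plaquette $(i,j)$ with $i\equiv j \pmod \ell$. The ZXXZ$\square$ deformation applies a Hadamard gate to the top left and bottom right qubits of these plaquettes. For $\ell=2$ this gives the XZZX code.

In each row, two consecutive deformed qubits are separated by $\ell-1$ undeformed qubits, which are chained by weight-2 $X$ stabilizers. The $X$ matching graph is therefore a piece of a square lattice whose vertices are the plaquettes. In one direction each bond is a single deformed qubit. In the other, each bond is a chain of $\ell-1$ undeformed qubits.

### 2.3 Concatenated Compass Codes

A *cell* is built from three repetition codes:

1. Join $m$ qubits in a row by $XX$ checks.
2. Stack $n$ such rows and join them by logical $ZZ$ checks.
3. Place $k$ such stacks side by side and join them by logical $XX$ checks.

The code $\mathcal C_d(m,n,k)$ replaces every qubit of the distance-$d$ rotated surface code, the *outer code*, by a cell. The logical $X$ of a block can be placed on any of its columns and the logical $Z$ on any of its rows. Choosing adjacent columns and rows writes every check as a product of consecutive gauge operators. Thus $\mathcal C_d(m,n,k)$ is a compass code, and its check weights do not grow with $d$.

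### 2.4 Measurement Schedule

Under phenomenological noise we use $\mathcal C_d(2m,1,1)$. The cell of outer qubit $j$ is a row segment, which we divide into *halves* $j_a$ and $j_b$ of $m$ qubits each. Fix $D\ge2$.

A schedule of $XX$ checks defines a space-time graph. A vertical edge joins $(i,t-1)$ to $(i,t)$, and a horizontal edge joins $(i,t)$ to $(i',t)$ if $X_iX_{i'}$ is measured in round $t$.

**Lemma 1.** *Suppose $(D+1)\lambda^2>1$. There are a finite set $G$ of qubits and a schedule of $t_0$ rounds, each measuring $XX$ on $D$ perfect matchings of $G$, with the following property. The space-time graph contains a family of self-avoiding paths of a common length $\nu$ from time $0$ to time $t_0$. Every qubit starts $A$ of them and ends $A$ of them, no two have the same pair of endpoints, and*

$$\rho:=\frac{1}{A\lambda^{2\nu}}<1 .$$

The proof is in Appendix B. We take $m$ to be a multiple of $|G|$ and use two basic operations.

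- A *stage* divides a half into labelled copies of $G$, uniformly at random, and runs the schedule of Lemma 1 on each copy.
- A *link* on two or four halves takes one round. It draws an independent uniform permutation $\pi_v$ for each half $v$ and measures the $m$ checks $\prod_v X_{v,\pi_v(i)}$.

Let $R=O(\log m)$ satisfy $\rho^R\le 1/m$ and $B^{Rt_0}\le 1/m^2$. Each outer $Z$ face lies between two adjacent rows. We sort these faces into two classes by the parity of the upper row, so that faces in one class are disjoint. For one class and then the other, all faces $F$ carry out the following steps in parallel.

1. For $Rt_0$ rounds, measure the $m$ gauge checks $Z_{F,i}=\prod_{j\in F}Z_{j_a,i}$.
2. Run $R$ stages on each $j_a$ with $j\in F$.
3. List the qubits of $F$ in any order. For each consecutive pair $j,j'$, run a link on $j_a,j_b,j'_a,j'_b$. These links share one round.
4. Repeat step 1 on the halves $j_b$.
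5. Repeat step 2 on the halves $j_b$.
6. For each $j\in F$, run a link on $j_a,j_b$.

All other halves run stages during steps 1, 2, 4 and 5, and are idle during steps 3 and 6. After both classes, one more round runs a link on the halves $j_b$ of each outer $X$ face. This completes a *cycle* of $8Rt_0+5$ rounds.

Every check has weight two or four, so every outcome is flipped with probability $q$. Every qubit is in at most $D$ checks per round, and the checks in a round commute. All $X$-type checks are stabilizers. The random choices are made in advance and are known to the decoder.

## 3 Decoder

Let the encoded qubit be maximally entangled with a reference. The final infidelity is at most the probability that $\bar X X_{\rm ref}$ is wrong plus the probability that $\bar Z Z_{\rm ref}$ is wrong. We call these the phase test and the bit test.

In the phase test, the outcomes of $Z$-type checks can be discarded, because they only determine $X$-type corrections. Measuring a Pauli operator and discarding the outcome is the same as applying it with probability $1/2$. The state is then described by signs $\sigma_i$ that record the accumulated $Z$ operators. An $X$-type check reports a product of these signs, up to measurement error.

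In the bit test, the $X$-type checks become random $X$ operators in the same way. We may then measure all qubits in the $Z$ basis at the start, and follow a classical string of signs $\chi_i$.

For each half, the decoder keeps a *filter*, a real vector $f$ that estimates $\sigma$ up to a global sign. After a stage it sets

$$f'_{i'}=\frac{1}{A\lambda^{\nu}}\sum_{\gamma:\,i\to i'}y_\gamma f_i . \tag{2}$$

The sum is over the paths of Lemma 1 that end at $i'$, and $y_\gamma$ is the product of the recorded outcomes along $\gamma$. In a round outside a stage, which we call a passive round, it sets $f'=f/\lambda$.

Initially all entries of $f$ equal 1. Steps 1 and 4 scramble $\sigma$ on the measured halves, so their filters are discarded. The decoder restarts them from independent standard Gaussian entries at steps 2 and 5. Every half is restarted at least once per cycle. To measure the quality of a filter, put

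$$h_i=f_i\sigma_i,\qquad s=\frac1m\sum_i h_i,\qquad u=\frac1m\sum_i h_i^2 .$$

The *orientation* $\tau$ of a restarted filter is the sign of $s$ after its first $R$ stages. An initial filter has $\tau=+1$.

**Lemma 2.** *For every $\epsilon>0$ there is $\alpha>0$ such that the following holds for all large $m$. At any given time after a filter's orientation is defined, outside a stage, we have $\tau s>0$ and $s^2\ge\alpha u$ with probability at least $1-\epsilon$.*

The *output* of a link with recorded outcomes $y_i$ is the sign of

$$Y=\sum_i y_i\prod_v f_{v,\pi_v(i)} .$$

The link *fails* if its output differs from $\prod_v\tau_v$.

**Lemma 3.** *The probability that a link fails tends to zero as $m\to\infty$.*

Both lemmas are proved in Appendix C. The outer code is decoded by minimum-weight matching with unit weights, for which we use the counting argument of Dennis et al. [17].

**Lemma 4.** *Run a distance-$d$ surface code for $N$ cycles followed by a perfect round. Suppose that any $r$ specified data or syndrome faults all occur with probability at most $\epsilon^r$, where $\epsilon\le1/400$. Then matching fails with probability $O(Nd\,2^{-d})$.*

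*Proof.* Failure requires a self-avoiding path of length $r\ge d$ between opposite boundaries with at least half of its edges faulty. There are $O(Nd)\,5^r$ such paths. Each is half faulty with probability at most $2^r\epsilon^{r/2}$. Summing over $r$ gives the bound. ∎

## 4 Methods

To bound the performance of all decoders at once, we compare the noise with erasures. The next lemma is the comparison of Polyanskiy and Wu [16], written for syndromes.

**Lemma 5.** *Let $(e_i,o_i)$ be independent pairs, each a bit with side information. An observer sees $o$ and the syndrome $He$, and must guess the parity $\mu=c\cdot e$. Declare each location known independently with probability $\Theta(e_i|o_i)$. Let $P$ be the probability that no vector $v$ supported on the unknown locations has $Hv=0$ and $c\cdot v=1$. Then the conditional entropy of $\mu$ is at least $1-P$ bits.*

*Proof.* We may assume that $c\cdot v=1$ for some $v\in\ker H$, since otherwise $P=1$. Draw $v$ uniformly from $\ker H$ and put $y=e+v$. Given $He$, the vector $y$ is independent of $(e,o)$. The entropy in question therefore equals that of $c\cdot v$ given $(y,o)$.

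Given $o_i$, the bit $y_i$ is $v_i$ sent through a binary symmetric channel of bias $\delta_i$. Such a channel satisfies $I(U;y_i)\le\delta_i^2\,I(U;v_i)$ for every Markov chain $U\to v_i\to y_i$ [18]. Condition on the other outputs and average over $o_i$. It follows that $(y_i,o_i)$ adds no more information about $c\cdot v$ than a channel that reveals $v_i$ with probability $\Theta(e_i|o_i)$ and otherwise erases it.

Replace the channels one at a time. When all are erasure channels, the information about $c\cdot v$ equals $P$. ∎

By Fano's inequality, $P\to0$ forces every decoder to fail with probability at least $1/2-o(1)$.

We also use the following theorem [19]. Open the bonds of the square lattice independently, with probability $p_1$ in one direction and $p_2$ in the other. If $p_1+p_2<1$, the probability that a given vertex is connected to distance $r$ decays exponentially in $r$.

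## 5 Results and Discussion

### 5.1 Phenomenological Noise

**Theorem 1.** *Let $D\ge2$ and*

$$p<p_D:=\frac12\left(1-\frac1{\sqrt{D+1}}\right).$$

*There are $m$ and $\eta_0$ with the following property. For all $\eta\ge\eta_0$, all odd $d$ and all $N$, the code $\mathcal C_d(2m,1,1)$ has a fixed schedule of $N$ cycles and a decoder with logical failure probability $O(Nd\,2^{-d})$. The checks have weight two or four, and each qubit is in at most $D$ checks per round.*

*Proof.* Choose the schedule of Lemma 1, and the number $R$, with $q$ replaced by $p$. Since $q\le p$, all estimates then hold uniformly in $\eta$. They also hold at every smaller error rate.

*Phase test.* The decoder attaches a sign $c$ to each filter, initially $+1$. Write $e_v=c_v\tau_v$ for half $v$, and regard $e_{j_b}$ as the phase error on outer qubit $j$. Multiplying the output of a link by the known signs $c_v$ gives $\prod_v e_v$, unless the link fails.

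After step 3, the decoder chooses the signs of the new filters so that the link outputs say that $e_{j_a}e_{j_b}$ is the same for all $j\in F$. After step 6, it chooses the new signs so that the outputs say $e_{j_b}=e_{j_a}$.

Suppose no link of $F$ fails. Then these steps multiply $e_{j_b}$ by one common sign for all $j\in F$, which is an outer $Z$ stabilizer. Hence, modulo stabilizers, the error on $j$ changes only when a link fails in a face containing $j$. The last round of the cycle reports the outer syndrome correctly wherever its links do not fail.

The perfect round determines $\sigma$ on each cell up to a sign. The decoder picks the candidate $\hat\sigma$ with $c\sum_{i\in j_b}f_i\hat\sigma_i>0$ and applies the corresponding $Z$ correction. This leaves the outer error $c\,\mathrm{sign}(s)$ on cell $j$. By Lemma 2 it equals $e_{j_b}$, except with probability tending to zero. The perfect round also gives the exact syndrome of this outer error.

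The decoder therefore faces the problem of Lemma 4. By Lemmas 2 and 3, each fault has probability tending to zero as $m\to\infty$.

*Bit test.* Let $\chi_j$ be the product of the signs $\chi_i$ over cell $j$. Stages and the links of steps 3 and 6 preserve every $\chi_j$. The links on outer $X$ faces change these signs only by outer stabilizers.

Suppose no $X$ or $Y$ error hits the cells of $F$ during a cycle. In step 1, no $X$-type check touches the halves $j_a$ of $F$, so each $Z_{F,i}$ is constant. A majority vote recovers its value except with probability $B^{Rt_0}\le m^{-2}$. The product of the votes is the parity of those halves.

In steps 1 to 4, every $X$-type check meets the union of the halves $j_b$ of $F$ in an even number of qubits. Their parity is thus unchanged, and step 4 measures it in the same way. The product of the two parities is the outer syndrome bit $\prod_{j\in F}\chi_j$. Each data or syndrome fault therefore has probability at most

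$$8m(8Rt_0+5)\,q_x+2/m . \tag{3}$$

This is as small as we wish if we choose first $m$ and then $\eta_0$ large.

*Joint faults.* The vector $h$ of a restarted filter begins as a standard Gaussian vector independent of all noise, because multiplication by $\sigma$ preserves that distribution. Its evolution depends only on the permutations and errors in its own half during its own lifetime. Different filters therefore have independent processes $h$, and each takes part in a bounded number of links. The events counted in Eq. (3) involve at most four cells during one cycle.

In either test, the events that can cause faults thus have a dependency graph of degree at most an absolute constant $K$. If each has probability at most $\epsilon'$, then any $r$ of them contain $r/(K+1)$ independent ones. They all occur with probability at most $\epsilon'^{\,r/(K+1)}$, and Lemma 4 applies for small $\epsilon'$.

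The resulting bound is an average over permutations and Gaussian vectors, so some fixed choice of them attains it. ∎

We next show that the usual measurement schedule cannot match this, whichever qubits receive Hadamard gates.

**Theorem 2.** *Consider a stabilizer code with one logical qubit on at most $L^2$ qubits, run for $T\ge L$ rounds. Suppose each outcome is flipped with a probability between $q$ and $1/2$. As $L\to\infty$, every decoder fails with probability at least $1/2-o(1)$ in each of the following cases.*

*(a) The code is a compass code with any set of Hadamard gates applied, its usual generators are measured once per round, and $\theta_z+\lambda^2<1$.*

*(b) The checks are stabilizers that may change between rounds, each has at most two $X$ or $Y$ factors, each qubit carries such a factor in at most $D$ checks per round, and $(D+1)\theta_z<1$.*

*Proof.* Let $S$ be the stabilizer space and $V$ the space of products of physical $Z$ operators. Since $V=V^\perp$, counting dimensions gives $\dim(V\cap S^\perp)=\dim(V\cap S)+1$. So some nontrivial logical operator $W$ is a product of physical $Z$ operators.

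In case (a), undoing the Hadamard gates splits $W$ into an $X$ part and a $Z$ part. Each commutes with all stabilizers, and at least one is nontrivial. That part contains a simple logical path in its matching graph, and we replace $W$ by this path.

In both cases, every check is flipped by $Z$ errors on either zero or two qubits of $W$. Reveal to the decoder everything except the $Z$ components on the support of $W$ and the measurement errors of the checks they flip. The hidden variables are the vertical and horizontal edges of a space-time graph on that support. In Lemma 5, vertical edges are known with probability $\theta_z$, and noisy horizontal edges with probability at most $\lambda^2\le\theta_z$.

Let $U$ be the set of vertices joined to time 0 by known edges. Suppose $U$ does not reach the final time. Flipping all edges that leave $U$ changes only unknown variables and preserves every recorded outcome. It multiplies the final error by $W$. Take $\mu$ to be the commutation bit of the final error with a logical operator that anticommutes with $W$. Then $P$ is at most the probability that known edges join time 0 to the final time.

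In case (a) the graph is a square grid, and this probability is $O(L^2e^{-\kappa T})$ for some $\kappa>0$. In case (b) the graph has degree at most $D+2$. Counting self-avoiding paths bounds the probability by $L^2\sum_{r\ge T}((D+1)\theta_z)^r$. Both bounds tend to zero. ∎

Part (a) covers the XZZX code and all the CSS, XZZX$\square$ and ZXXZ$\square$ codes of Ref. [1]. For $\eta\ge100$ and $p=0.148$ we have $\lambda^2<0.4977$ and $q_x<0.0015$, so $\theta_z+\lambda^2<1$. Their thresholds are therefore at most 14.8% at these biases. As $\eta\to\infty$ the bound tends to $\frac12(1-1/\sqrt2)\approx14.6\%$.

The XZZX code places each bulk qubit in four checks per round. With the same allowance, Theorem 1 reaches $p_4\approx27.6\%$. With $D=2$, our schedule uses half as many checks on each qubit and at most one check per qubit in total, and it reaches $p_2\approx21.1\%$. The separation holds against every decoder for the XZZX code and does not rely on a numerical estimate.

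Part (b) shows that $p_D$ is the exact limit for protecting a repetition code with $D$ two-qubit checks per qubit per round. No other choice of matchings in our stages can improve the constant.

### 5.2 Code Capacity Noise

**Theorem 3.** *Suppose that for some odd $m$,*

$$\left(\frac{\theta_x}{B}\right)^{m}\left(1-\frac{B^m}{2}\right)>\frac1\beta\sqrt{\frac{8\pi}{m}} . \tag{4}$$

*Then there are $n$ and $k$ such that $\mathcal C_d(m,n,k)$ has logical failure probability $O(d\,2^{-d})$ under code capacity noise.*

*Proof.* We use two standard facts about independent bits with side information (compare Ref. [20]). The value of $\Theta$ for their parity is the product of their values of $\Theta$. If the bits are known up to a global flip, the more likely candidate is wrong with probability at most the product of their values of $\mathcal B$.

Consider one row of $m$ qubits. Its syndrome $\Sigma$ gives the pattern $z$ of $Z$ components up to a global flip. Its logical errors are $\bar z=z_1$ and the parity $\bar x$ of the $X$ components. Put

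$$a=\mathcal B(\bar x|\Sigma),\qquad b=\Theta(\bar z|\bar x,\Sigma).$$

We first show that $a<b$. Let $P_z$ and $P'_z$ be the probabilities of $z$ and of its complement, so that $\sqrt{P_zP'_z}=(B/2)^m$. Dropping side information cannot increase $\Theta$, so

$$1-b\le\sum_z\frac{2P_zP'_z}{P_z+P'_z}=B^m\sum_{w=0}^m\frac{1}{2^m}\binom mw\,\mathrm{sech}\!\left[\left(\tfrac m2-w\right)\beta\right].$$

Each binomial weight is at most $\sqrt{2/(\pi m)}$. Poisson summation gives

$$\sum_{j\in\mathbb Z+1/2}\mathrm{sech}(j\beta)=\frac\pi\beta\sum_{r\in\mathbb Z}(-1)^r\,\mathrm{sech}\frac{\pi^2r}{\beta}\le\frac\pi\beta .$$

Hence $1-b\le B^m\sqrt{2\pi/m}\,/\beta$.

Given $z$, the bit $\bar x$ has bias $\delta_z=r_0^{m-|z|}r_1^{|z|}\ge0$. Dropping nonnegative cross terms,

$$\Theta(\bar x|\Sigma)\ge\sum_z\frac{P_z^2\delta_z^2}{P_z+P'_z}\ge\sum_z\left(P_z-\tfrac12\sqrt{P_zP'_z}\right)\delta_z^2=\theta_x^m-\frac{B^m}{2}\left(\frac{r_0^2+r_1^2}{2}\right)^m .$$

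Since $r_1\le r_0$ and $q<1/2$, we have $(r_0^2+r_1^2)/2\le\theta_x$. Therefore

$$1-a\ge\tfrac12\Theta(\bar x|\Sigma)\ge\tfrac12\theta_x^m\left(1-B^m/2\right),$$

and Eq. (4) gives $a<b$.

In a stack of $n$ rows, the decoder finds all the bits $\bar x$ except with probability $a^n$. Given those bits and the row syndromes, the logical $Z$ error of the stack is a parity with $\Theta=b^n$. Its value of $\mathcal B$ is at most $(1-b^n)^{1/2}$.

In a cell of $k$ stacks, the decoder first estimates every $\bar x$ and then uses these estimates to decode the $Z$ errors. The cell fails with probability at most

$$ka^n+(1-b^n)^{k/2}.$$

For $k=\lceil(ab)^{-n/2}\rceil$ both terms vanish as $n\to\infty$. Fix $n$ so that the sum is at most $1/400$. Cells fail independently, so Lemma 4 completes the proof. ∎

The same code works at any smaller $p$. The channel at the larger rate is the channel at the smaller rate followed by another Pauli channel, whose errors the decoder can sample itself.

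**Theorem 4.** *Fix $\ell\ge2$ and suppose $\theta_z+\theta_x^{\ell-1}<1$. Under code capacity noise, every decoder for the $L\times L$ ZXXZ$\square$-deformed code with elongation $\ell$ fails with probability at least $1/2-o(1)$ as $L\to\infty$.*

*Proof.* Undo the deformation and reveal the $Z$ components in that frame. Apply Lemma 5 to the $X$ components, with $\mu$ the logical bit flip. Undeformed qubits are known with probability $\theta_x$ and deformed qubits with probability $\theta_z$.

The bit $\mu$ is determined only if a $Z$-type logical operator is supported on known qubits. This requires a known path across the $X$ matching graph. By Section 2.2, such a path is an open path in bond percolation with parameters $\theta_z$ and $\theta_x^{\ell-1}$. Apart from its two ends, it spans a distance of order $L/\ell$. Its probability tends to zero by the percolation theorem of Section 4. ∎

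Table 1 evaluates both theorems. At $\eta=10,25,50,100$, our codes tolerate 29.6%, 35.0%, 38.5% and 41.4%. Each value exceeds the upper bound for all ZXXZ$\square$-deformed codes with $\ell\ge3$. That bound also applies to correlated decoders such as those of Ref. [6]. Our values lie 1.8 to 2.5 percentage points above the hashing bound, and 2.6 to 3.2 points above the XZZX matching thresholds estimated in Ref. [1].

Theorem 4 also settles a question about finite-size effects raised in Ref. [1]. For $\ell=6$, the estimates 35.1%, 39.2% and 39.9% at $\eta=25,50,100$ cannot be asymptotic thresholds, since those are at most 28.5%, 33.0% and 37.0%. Every estimate in Ref. [1] that equals or exceeds one of our four values is ruled out as an asymptotic threshold by Theorem 4.

## 6 Conclusion

We have shown that compass codes can outperform the XZZX surface code when measurements are faulty. At large bias, a schedule with the same check weight and the same number of checks per qubit approaches 27.6%, while the XZZX code cannot exceed 14.8%. Under code capacity noise, concatenated compass codes exceed both the hashing bound and the ZXXZ$\square$-deformed codes at the four moderate biases considered. Neither construction needs a Clifford deformation.

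These results concern thresholds and not overhead. The cells have a size independent of the distance, but they are large, and the checks reach across neighboring cells. By Eq. (3), the bias $\eta_0$ in Theorem 1 is of order $m\log m$. We have not optimized it, and our proof does not give the phenomenological separation at $\eta\le100$.

Under code capacity noise, we do not prove a separation from the optimally decoded XZZX code, whose threshold also appears to exceed the hashing bound [5]. Theorem 3 is a statement about compass codes and gives no new bound on the quantum capacity.

It would be useful to learn how much of the gain from changing checks survives in small cells and under circuit-level noise.

## Appendix A: Table of Thresholds

**Table 1.** Code capacity thresholds in percent. Estimates are the matching thresholds of Ref. [1]. Upper bounds follow from Theorem 4 and hold for every decoder.

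| | $\eta=10$ | $\eta=25$ | $\eta=50$ | $\eta=100$ |
|---|---|---|---|---|
| Hashing bound | 27.8 | 32.6 | 36.0 | 39.0 |
| XZZX, estimate | 27.0 | 32.0 | 35.9 | 38.2 |
| ZXXZ$\square$, $\ell=3$, estimate | 27.3 | 33.6 | 38.0 | 39.9 |
| ZXXZ$\square$, $\ell=6$, estimate | 15.7 | 35.1 | 39.2 | 39.9 |
| ZXXZ$\square$, $\ell=6$, upper bound | 22.4 | 28.5 | 33.0 | 37.0 |
| ZXXZ$\square$, all $\ell\ge3$, upper bound | 29.5 | 34.8 | 38.4 | 41.3 |
| **Theorem 3, lower bound** | **29.6** | **35.0** | **38.5** | **41.4** |

The lower bounds follow by substituting the values below into Eq. (4). In each row $B^m<3\times10^{-4}$, so the gap between the last two columns is enough to satisfy it.

| $\eta$ | $p$ | $m$ | $B$ | $\theta_x$ | $\beta$ | $m\ln(B/\theta_x)$ | $\ln(\beta\sqrt{m/8\pi})$ |
|---|---|---|---|---|---|---|---|
| 10 | 0.296 | 81 | 0.900474 | 0.895936 | 0.9319 | 0.409 | 0.515 |
| 25 | 0.350 | 161 | 0.949601 | 0.946958 | 0.6488 | 0.449 | 0.496 |
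| 50 | 0.385 | 291 | 0.971376 | 0.970046 | 0.4843 | 0.399 | 0.500 |
| 100 | 0.414 | 541 | 0.984372 | 0.983673 | 0.3559 | 0.384 | 0.502 |

At the upper bounds for $\ell\ge3$, the sum $\theta_z+\theta_x^2$ equals 0.9994, 0.9994, 0.9989 and 0.9995. Increasing $\ell$ only lowers the sum in Theorem 4. At the upper bounds for $\ell=6$, the sum $\theta_z+\theta_x^5$ equals 0.9971, 0.9983, 0.9988 and 0.9989.

## Appendix B: Space-Time Graph of a Stage

*Proof of Lemma 1.* Let $\Gamma$ be the free product of groups of order two with generators $g_{t,l}$, for $1\le t\le t_0$ and $1\le l\le D$. Index qubits by $\Gamma$. In round $t$, measure $XX$ on all pairs $\{g,\,g\,g_{t,l}\}$.

A non-backtracking walk in the space-time graph moves monotonically in time between horizontal steps. The generators on its horizontal steps therefore form a reduced word. This word determines the walk once its starting vertex and final time are given. In particular, the walk is self-avoiding, and different walks from one vertex at time 0 to time $t_0$ end on different qubits.

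Start a random non-backtracking walk with the edge from time 0 to time 1. At each step choose uniformly among the $D+1$ continuations, and stop on reaching time 0 or time $t_0$. Let $\zeta$ be $+1$, $-1$ or $0$ according to whether the last step was up, down or horizontal. Then $t+\zeta/D$ is a bounded martingale. By optional stopping, the walk ends at time $t_0$ with probability

$$\frac{1+2/D}{t_0+2/D}\ge\frac1{t_0}.$$

Let $A_\nu$ count the walks of length $\nu$ that end at time $t_0$. We obtain

$$\sum_{\nu\ge t_0}A_\nu(D+1)^{1-\nu}\ge\frac1{t_0}.$$

If $A_\nu\le\lambda^{-2\nu}$ for every $\nu$, the left side is at most $(D+1)\sum_{\nu\ge t_0}[(D+1)\lambda^2]^{-\nu}$. This decays exponentially in $t_0$, which is a contradiction for large $t_0$. So we can fix $t_0$ and $\nu$ with $A=A_\nu>\lambda^{-2\nu}$.

A free product of finite groups is residually finite. Hence $\Gamma$ has a finite quotient $G$ in which every nonempty reduced word of length at most $2\nu$ remains nontrivial. Right multiplication by a generator is a perfect matching of $G$. The $A$ walks remain self-avoiding in $G$ and keep distinct endpoints. Their left translates form the required family. ∎

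## Appendix C: Filter Estimates

In this appendix, $C$ and the constants in $O(\cdot)$ do not depend on $m$.

*Proof of Lemma 2.* Give each vertical edge the sign of the phase flip on it, and each horizontal edge the sign of its measurement error. These signs are independent with mean $\lambda$. Let $\xi_\gamma$ be their product along a path $\gamma$ from $i$ to $i'$. The frames telescope along the path, so $y_\gamma=\sigma_i\sigma'_{i'}\xi_\gamma$, where $\sigma$ and $\sigma'$ are the frames before and after the stage. Equation (2) becomes

$$h'_{i'}=\frac1{A\lambda^\nu}\sum_{\gamma:\,i\to i'}\xi_\gamma h_i,\qquad \mathbb E\,\xi_\gamma=\lambda^\nu .$$

We claim that, conditioned on $h$,

$$\mathbb E\,s'=s,\qquad \mathrm{Var}\,s'\le \frac{Cu}{m},\qquad \mathbb E\,u'\le\rho u+Cs^2. \tag{5}$$

The first identity holds for every division into copies of $G$, because each qubit starts $A$ paths. The second holds because the copies contribute independently, and the squared contribution of a copy to $ms'$ is at most $C\sum h_i^2$ over that copy.

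For the third, expand $h'^{\,2}_{i'}$. The diagonal terms contribute $\rho u$ to $u'$. Each off-diagonal term has a nonnegative expected coefficient and involves two distinct random positions, for which

$$\mathbb E[h_{\pi(1)}h_{\pi(2)}]=s^2-\frac{u-s^2}{m-1}\le s^2. \tag{6}$$

This proves Eq. (5). A passive round satisfies the same relations with $\rho$ replaced by $\lambda^{-2}$.

A filter lives for $O(R)$ stages and a bounded number of passive rounds. Let $M$ be the maximum of $\mathbb E\,s^2$ over its lifetime. Iterating the third relation shows that after $r$ stages

$$\mathbb E\,u\le C(\rho^r\,\mathbb E\,u_0+M).$$

Since $s$ is a martingale, summing the second relation gives $M\le\mathbb E\,s_0^2+C(\mathbb E\,u_0+RM)/m$. As $R/m\to0$, we conclude that $M\le2\,\mathbb E\,s_0^2+C\,\mathbb E\,u_0/m$ for large $m$.

For the initial vector $h=(1,\dots,1)$, this yields $\mathbb E\,u=O(1)$ and $\mathbb E(s-1)^2=O(R/m)$. The lemma follows for initial filters by Markov's inequality.

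For a Gaussian start, $\mathbb E\,s_0^2=1/m$ and $\mathbb E\,u_0=1$. Let $s_*$ be the value of $s$ after $R$ stages. Since $\rho^R\le1/m$, at that time and at all later times

$$\mathbb E\,u=O(1/m),\qquad \mathbb E(s-s_*)^2=O(R/m^2). \tag{7}$$

It remains to show that $s_*$ is rarely much smaller than $m^{-1/2}$. By linearity, $s_*=\frac1m\sum_i w_ih_i(0)$, with coefficients $w_i$ independent of the Gaussian vector $h(0)$. The mean $\bar w$ of these coefficients is the value that $s_*$ would take for the all-ones start. Hence $\bar w\to1$ in probability.

Given $w$, the variable $s_*$ is a centered Gaussian with variance $\sum_iw_i^2/m^2\ge\bar w^2/m$. Therefore, for any $\delta>0$,

$$\Pr\left[|s_*|\le\delta/\sqrt m\right]\le2\delta+o(1).$$

By Eq. (7), we also have $|s-s_*|\le\delta/(2\sqrt m)$ and $u\le C/(\delta m)$, except with probability $\delta+o(1)$. Outside these exceptional events, $s$ has the sign of $s_*$ and $s^2/u\ge\delta^3/(4C)$. Taking $\delta=\epsilon/4$ completes the proof. ∎

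*Proof of Lemma 3.* We have $Y=\sum_i\xi_i\prod_vh_{v,\pi_v(i)}$, where the measurement errors $\xi_i$ are independent signs of mean $\lambda$. Condition on the vectors $h_v$. Then $\mathbb E\,Y=m\lambda\prod_vs_v$, and Eq. (6) gives

$$\mathbb E\,Y^2=m\prod_vu_v+m(m-1)\lambda^2\prod_v\left(s_v^2-\frac{u_v-s_v^2}{m-1}\right).$$

Since $s_v^2\le u_v$ and there are at most four factors, $\mathrm{Var}\,Y\le Cm\prod_vu_v$.

Suppose every filter in the link satisfies the conclusion of Lemma 2. Then $\mathbb E\,Y$ has sign $\prod_v\tau_v$. By Chebyshev's inequality, $Y$ fails to have this sign with probability at most $C/(m\lambda^2\alpha^4)$. The link therefore fails with probability at most $4\epsilon+o(1)$, and $\epsilon$ is arbitrary. ∎
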